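\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Real analytic maps and polyhedral Banach spaces]{Fixed point theorems for real analytic nonexpansive maps and for polyhedral Banach spaces}
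\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47H09, 47H10; Secondary 46B20, 46E15, 46G20}
\keywords{Nonexpansive maps, real analytic maps, weak fixed point property, polyhedral spaces, scattered compact spaces, holomorphic maps}

\begin{abstract}
We prove that a nonexpansive self-map of a nonempty weakly compact convex subset of a Banach space has a fixed point if either the map is real analytic or the space is isomorphic to a polyhedral space. The same proof shows that $C(\Omega)$ has the weak fixed point property if and only if the compact space $\Omega$ is scattered, which settles the case left open by Elton, Lin, Odell, and Szarek in 1983. As a further application, a holomorphic self-map of a bounded convex domain in a reflexive space has a fixed point if and only if it has an orbit bounded away from the boundary. We also answer two questions of Lins about the smoothness of fixed point sets.
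\end{abstract}

\maketitle

\section{Introduction}

Alspach \cite{Alspach81} constructed a nonexpansive self-map of a weakly compact convex subset of $L^1[0,1]$ that has no fixed point. A Banach space has the \emph{weak fixed point property} if no such map exists on any of its nonempty weakly compact convex subsets. This property is known for uniformly convex spaces and spaces with normal structure \cite{Browder65, Gohde65, Kirk65}, for $c_0$ \cite{Maurey81}, and, by a recent theorem of OpenAI \cite{OpenAI26}, for all reflexive spaces. We prove that a fixed point exists in \emph{every} Banach space when the map is real analytic, and for \emph{every} nonexpansive map when the space is isomorphic to a polyhedral space.

Lins \cite{Lins24} studied these two hypotheses together in finite dimensions, where they occur in nonlinear Perron--Frobenius theory \cite{LemmensNussbaum}. He proved that a nonempty fixed point set is then isometric to an affine subspace. In infinite dimensions the first question is whether there is a fixed point at all. Through a theorem of Bruck \cite{Bruck73}, the answer also gives information about the shape of the fixed point set.

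Let $X$ be a real Banach space with dual $X^*$. A map $f$ is \emph{nonexpansive} if $\|f(x)-f(y)\| \le \|x-y\|$ throughout its domain, and $\Fix(f)$ is its fixed point set. A map on an open subset of $X$ is \emph{real analytic} if near each point $x$ it is the sum of a series $f(x+h) = \sum_{n \ge 0} A_n(h, \ldots, h)$ of continuous multilinear maps with $\sum_n \|A_n\| r^n < \infty$ for some $r>0$. We assume no lower bound on $r$ as $x$ varies. The space $X$ is \emph{polyhedral} if the unit ball of each finite dimensional subspace is a polytope. A \emph{boundary} for $X$ is a set of functionals of norm at most one such that each $x \in X$ satisfies $\phi(x) = \|x\|$ for some $\phi$ in the set.

Weakly continuous maps have fixed points on weakly compact convex sets by the Schauder--Tychonoff theorem, and so do the contractions of type $(\gamma)$ \cite{Khamsi89}. A real analytic nonexpansive map need not belong to either class. The following variation on Alspach's example shows that analyticity on finite dimensional sections would not be enough.

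\begin{proposition} \label{prop:gateaux}
Let $K = \{x \in L^1[0,1] : 0 \le x \le 1, \ \int x = \tfrac12\}$. There is a G\^ateaux differentiable isometry $f$ of $L^1[0,1]$ into itself which is real analytic on every finite dimensional subspace of $L^\infty[0,1]$, leaves the weakly compact convex set $K$ invariant, and has no fixed point in $K$.
\end{proposition}

\begin{proof}
Let $h(u) = \sin(\pi u)/\pi$, and put
$$f(x)(t) = \begin{cases} x(2t) + h(x(2t)) & \text{if } t < \tfrac12, \\ x(2t-1) - h(x(2t-1)) & \text{if } t \ge \tfrac12. \end{cases}$$
The functions $u \pm h(u)$ are increasing, fix $0$ and $1$, and have average $u$. Hence $f$ is an isometry and $f(K) \subseteq K$. The smoothness assertions hold because $h$ is entire and $h'$ is bounded on $\R$. For $x \in K$ we have $\int f(x)^2 = \int x^2 + \int h(x)^2$. A fixed point in $K$ would therefore take only the values $0$ and $1$ and satisfy $x(t) = x(2t \bmod 1)$. It would be constant by ergodicity of the doubling map, contrary to $\int x = \tfrac12$.
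\end{proof}

Every infinite dimensional polyhedral space contains a copy of $c_0$ \cite{Fonf81}, so none of these spaces is reflexive. Among the spaces isomorphic to them are the spaces $C(\Omega)$ with $\Omega$ countable and compact. Recall that $\Omega$ is \emph{scattered} if each nonempty subset has a relatively isolated point. Alspach's example shows that $C(\Omega)$ fails the weak fixed point property when $\Omega$ is not scattered. Elton, Lin, Odell, and Szarek \cite{ELOS83} proved that the property holds when some finite Cantor--Bendixson derivative of $\Omega$ is empty. The remaining scattered spaces, starting with the ordinal interval $[0,\omega^\omega]$, were left open; see \cite{DoJa05} for partial results.

Section \ref{sec:main} contains the main theorem and its proof. Section \ref{sec:CK} treats polyhedral spaces and solves the problem for $C(\Omega)$. In section \ref{sec:domains} we apply the theorem to maps on cones and to holomorphic maps. In section \ref{sec:fix} we show that the fixed point set is a nonexpansive retract, but that it need not be a differentiable manifold.

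The proof has two parts. We first compose resolvents of $f$ to obtain a Lipschitz map from an infinite simplex whose values on distant faces are approximate fixed points. We then show that, for any Lipschitz map from this simplex to a weakly compact set, some weak limit of such values commutes with smooth functions. Lemma \ref{lem:uniform} uses iterated weak limits in the manner of Kalton and Randrianarivony \cite{KaRa08}, and the recursion in Lemma \ref{lem:limit} is modeled on the repeated averages of Argyros, Mercourakis, and Tsarpalias \cite{AMT98}. We do not use the theorem of \cite{OpenAI26}, and we have not compared its proof with ours.

\section{Main Result} \label{sec:main}

For the applications in section \ref{sec:domains} we allow metrics other than the norm. A metric $d$ on a convex set $K$ is \emph{admissible} if there are constants $L \ge 1$ and $0 < \kappa \le 1$ such that, for all $x,x',y,y' \in K$ and $0 \le t \le 1$,
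\begin{enumerate}[\normalfont({A}1)]
\item $L^{-1}\|x-x'\| \le d(x,x') \le L\|x-x'\|$;
\item $d((1-t)x+ty, (1-t)x'+ty') \le \max\{d(x,x'), d(y,y')\}$;
\item $d((1-t)x+ty, (1-t)x'+ty) \le (1-\kappa t)\, d(x,x')$.
\end{enumerate}
The norm metric is admissible with $L = \kappa = 1$.

\begin{theorem} \label{thm:main}
Let $K$ be a nonempty weakly compact convex subset of a Banach space $X$, and let $f: K \rightarrow K$ be nonexpansive with respect to an admissible metric. Then $f$ has a fixed point if either of the following holds.
\begin{enumerate}[\normalfont(i)]
\item \label{item:analytic} The map $f$ extends to a map from an open neighborhood of $K$ into $X$ which is real analytic or, more generally, has a locally uniformly continuous Fr\'echet derivative.
\item \label{item:boundary} Every separable closed subspace of $X$ has an equivalent norm with a countable boundary.
\end{enumerate}
\end{theorem}

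Real analytic maps are $C^2$, and $C^2$ maps have locally Lipschitz derivatives, so \ref{item:analytic} covers all $C^2$ maps.

Both cases follow from one statement. A function $g: K \rightarrow \R$ is \emph{asymptotically smooth} on a closed convex set $C \subseteq K$ if there is a nondecreasing function $\theta: [0,\infty) \rightarrow [0,\infty)$, with $\theta(\delta) \rightarrow 0$ as $\delta \rightarrow 0$, such that
\begin{equation} \label{eq:smooth}
\limsup_j |g(y_j) - g(y)| \le \delta\, \theta(\delta)
\end{equation}
whenever a net $(y_j)$ in $C$ converges weakly to $y$ and $\|y_j - y\| \le \delta$ for all $j$. This holds with $\theta = 0$ if $g$ is weakly continuous on $C$. It also holds if $g$ has a Fr\'echet derivative that is uniformly continuous on $C$, because $g'(y)(y_j - y) \rightarrow 0$. A \emph{test function} is a bounded, norm continuous function $g: K \rightarrow \R$ such that each point of $K$ is the center of a closed ball $B$ of positive radius for which $g$ is asymptotically smooth on $K \cap B$.

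\begin{theorem} \label{thm:test}
Let $K$ be a nonempty separable weakly compact convex set, let $f: K \rightarrow K$ be nonexpansive with respect to an admissible metric, and let $g_1, g_2, \ldots$ be test functions. Then there are points $x, x_1, x_2, \ldots \in K$ such that $\|f(x_n) - x_n\| \rightarrow 0$ and $g_i(x_n) \rightarrow g_i(x)$ for every $i$.
\end{theorem}

In the next four lemmas, $K$ and $f$ are as in Theorem \ref{thm:test}, $d$ is the admissible metric, and $b$ is the norm diameter of $K$. Since $K$ is separable, its weak topology is metrizable.

Let $\N = \{1,2,\ldots\}$. For a set $\Lambda$, let $\Sigma(\Lambda)$ be the set of finitely supported probability vectors on $\Lambda$ with rational entries, with the $\ell^1$ metric. Its vertices are denoted $e_\lambda$. Write $\Sigma = \Sigma(\N)$ and $\Sigma_n = \Sigma(\{n, n+1, \ldots\})$. The set $\Sigma$ is countable and has diameter $2$.

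\begin{lemma} \label{lem:simplex}
There is a Lipschitz map $\Phi: \Sigma \rightarrow K$ such that
$$\lim_{n \rightarrow \infty} \, \sup_{\nu \in \Sigma_n} \|f(\Phi(\nu)) - \Phi(\nu)\| = 0.$$
\end{lemma}

\begin{proof}
For $n \in \N$ and $x \in K$, the map $z \mapsto (1 - 1/n!)f(z) + x/n!$ is a contraction of the complete space $(K,d)$ with constant $1 - \kappa/n!$, by (A3). Let $R_n(x)$ be its fixed point. Iterating from $z = x$ and using (A2) shows that $R_n$ is $d$-nonexpansive. The fixed point equation and the usual estimate for contractions give
\begin{equation} \label{eq:resolvent}
\|f(R_n(x)) - R_n(x)\| \le \frac{b}{n!} \quad \text{and} \quad d(R_n(x), x) \le \frac{L\, n!}{\kappa} \|f(x) - x\|.
\end{equation}

Fix $a \in K$. Given $\nu \in \Sigma$, let $N = \max \supp \nu$ and $r_n = \sum_{i \ge n} \nu_i$. Put $y_{N+1} = a$, and for $n = N, N-1, \ldots, 1$ let
$$t_n = \min\Bigl\{1, \frac{2\nu_n}{\kappa r_n}\Bigr\}, \qquad y_n = R_n\bigl((1-t_n) y_{n+1} + t_n a\bigr).$$
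Define $\Phi(\nu) = y_1$. The map $y \mapsto (1-t_n)y + t_n a$ has $d$-Lipschitz constant at most $(r_{n+1}/r_n)^2$. Indeed, it is constant if $t_n = 1$, and otherwise (A3) gives the bound $1 - 2\nu_n/r_n \le (1 - \nu_n/r_n)^2$.

Let $\nu' \in \Sigma$, mark the corresponding quantities with primes, and assume that $N \le N'$. For $n \le N$,
$$d(y_n, y_n') \le \min\Bigl\{\frac{r_{n+1}}{r_n}, \frac{r'_{n+1}}{r'_n}\Bigr\}^2 d(y_{n+1}, y'_{n+1}) + Lb\,|t_n - t_n'|.$$
Since $r_1 = r_1' = 1$ and $r_{N+1} = 0$, it follows that
$$d(y_1, y_1') \le \frac{2Lb}{\kappa} \sum_{n \le N} \min\{r_n, r_n'\}^2 \Bigl| \frac{\nu_n}{r_n} - \frac{\nu_n'}{r_n'} \Bigr|.$$
Let $\eta = \|\nu - \nu'\|_1$. If $r_n \le r_n'$, the $n$th term of the sum is at most
$$r_n |\nu_n - \nu_n'| + \nu_n' \frac{r_n}{r_n'} |r_n - r_n'| \le |\nu_n - \nu_n'| + \nu_n' \eta.$$
If $r_n > r_n'$, it is at most $|\nu_n - \nu_n'| + \nu_n \eta$ by symmetry. The sum is therefore at most $3\eta$, and $\Phi$ is Lipschitz by (A1).

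Now let $\nu \in \Sigma_n$. Then $t_i = 0$ for $i < n$, so $\Phi(\nu) = R_1 \circ \cdots \circ R_{n-1}(y_n)$. As $y_n$ is in the range of $R_n$, we have $\|f(y_n) - y_n\| \le b/n!$. By nonexpansiveness of the $R_i$ and \eqref{eq:resolvent},
$$d(\Phi(\nu), y_n) \le \sum_{i < n} d(R_i(y_n), y_n) \le \frac{Lb}{\kappa} \sum_{i<n} \frac{i!}{n!} \le \frac{2Lb}{\kappa n}.$$
The lemma follows because $f$ is Lipschitz.
\end{proof}

Let $\beta\Sigma$ be the compact space of ultrafilters on the set $\Sigma$. We identify points of $\Sigma$ with principal ultrafilters, and call $p \in \beta\Sigma$ \emph{remote} if $\Sigma_n \in p$ for every $n$. For a map $F: \Sigma \rightarrow K$, let $F(p)$ be the weak limit of $F$ along $p$. We use the same notation for bounded real functions. These extensions are continuous on $\beta\Sigma$. The \emph{defect} of a pair $(F,g)$ at $p$ is
$$D_p(F,g) = |g(F(p)) - (g \circ F)(p)|.$$
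We will repeatedly use that closed convex sets are weakly closed, and that pointwise weak limits of $\ell$-Lipschitz maps are $\ell$-Lipschitz.

A \emph{class} is a triple $(C,\ell,g)$, where $C \subseteq K$ is nonempty, closed, and convex, $\ell > 0$, and $g$ is a test function. Its \emph{members} are the pairs $(F,g)$ with $F: \Sigma \rightarrow C$ and $\Lip(F) \le \ell$. The class is \emph{smooth} if $g$ is asymptotically smooth on $C$. A collection of classes is \emph{$\epsilon$-solvable} if, for every countable family of members of its classes, there is a single remote $p$ such that $D_p(F,g) \le \epsilon \Lip(F)$ for each $(F,g)$ in the family. It is \emph{solvable} if this holds with $\epsilon = 0$.

\begin{lemma} \label{lem:uniform}
A finite collection of smooth classes is $\epsilon$-solvable for every $\epsilon > 0$.
\end{lemma}

\begin{proof}
Fix $k \in \N$ and a free ultrafilter $\mathcal{U}$ on $\N$. The iterated limit
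$$p = \lim_{n_1 \rightarrow \mathcal{U}} \cdots \lim_{n_k \rightarrow \mathcal{U}} \frac{e_{n_1} + \cdots + e_{n_k}}{k}$$
in $\beta\Sigma$ is remote. Let $(F,g)$ be a member of a smooth class $(C,\ell,g)$. Put $H_k(n_1, \ldots, n_k) = F((e_{n_1} + \cdots + e_{n_k})/k)$, and let $H_{j-1}(n_1, \ldots, n_{j-1})$ be the weak limit of $H_j(n_1, \ldots, n_j)$ as $n_j \rightarrow \mathcal{U}$. Each $H_j$ takes values in $C$, and $H_0 = F(p)$.

Changing $n_j$ changes $H_k$, and hence $H_j$, by at most $\delta = 2\Lip(F)/k$. Thus $\|H_j - H_{j-1}\| \le \delta$, and \eqref{eq:smooth} gives
$$\Bigl| \lim_{n_j \rightarrow \mathcal{U}} g(H_j) - g(H_{j-1}) \Bigr| \le \delta\, \theta(\delta).$$
Taking the remaining limits and summing over $j$, we get $D_p(F,g) \le 2\,\theta(2\ell/k) \Lip(F)$. For large $k$ we have $2\,\theta(2\ell/k) \le \epsilon$ for each of the finitely many classes.
\end{proof}

The next lemma removes the error. One cannot simply take a limit of the ultrafilters above, since the corresponding points of $K$ may converge only weakly. We will repeat that step transfinitely until the convergence is in norm.

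\begin{lemma} \label{lem:limit}
Let $\mathcal{S}$ be a collection of classes. If every finite subcollection is $\epsilon$-solvable for every $\epsilon > 0$, then $\mathcal{S}$ is solvable.
\end{lemma}

\begin{proof}
For $i \in \N$, let $(F_i,g_i)$ be a member of a class $\mathcal{C}_i = (C_i,\ell_i,g_i) \in \mathcal{S}$, and let $L_i = \Lip(F_i)$. We must find a remote $p$ at which all of these pairs have defect zero.

Give $\Lambda = \omega_1 \times \N$ the lexicographic order. This is a well-order with countable initial segments. Identify $(0,n)$ with $n$, so that $\Sigma \subseteq \Sigma(\Lambda)$. For each countable ordinal $\alpha > 0$, choose ordinals $\alpha[m] < \alpha$, $m \in \N$, such that each $\gamma < \alpha$ satisfies $\gamma \le \alpha[m]$ for all large $m$. For $\rho \in \Sigma$, put $\rho^\alpha = \sum_m \rho_m e_{(\alpha[m],m)}$. The map $\rho \mapsto \rho^\alpha$ is an isometry.

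We construct a map $q: \Sigma(\Lambda) \rightarrow \beta\Sigma$ such that each $\widehat{F}_i(\nu) = F_i(q(\nu))$ is an $L_i$-Lipschitz function of $\nu$. Let $q(\nu) = \nu$ on $\Sigma$. Suppose that $\lambda = (\alpha,n)$ with $\alpha > 0$, and that $q$ has been constructed on the vectors supported below $\lambda$. Let $s \in [0,1]$ be rational, and let $\mu$ be a finitely supported nonnegative rational vector of mass $1-s$ supported below $\lambda$. The map
$$F_{i,\mu}(\rho) = \widehat{F}_i(\mu + s\rho^\alpha)$$
takes $\Sigma$ into $C_i$ and is $sL_i$-Lipschitz. There are only countably many $\mu$, and the collection $\{\mathcal{C}_1, \ldots, \mathcal{C}_n\}$ is $(1/n)$-solvable. So there is a remote $p_\lambda$ with
\begin{equation} \label{eq:choice}
D_{p_\lambda}(F_{i,\mu}, g_i) \le sL_i/n \quad \text{for all } i \le n \text{ and all } \mu.
\end{equation}
Define
\begin{equation} \label{eq:q}
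q(\mu + s e_\lambda) = \lim_{\rho \rightarrow p_\lambda} q(\mu + s\rho^\alpha).
\end{equation}
For $s = 0$ this agrees with the earlier definition. The Lipschitz constants are preserved, because
$$\|(\mu + s\rho^\alpha) - (\mu' + s'\rho^\alpha)\|_1 \le \|(\mu + se_\lambda) - (\mu' + s'e_\lambda)\|_1.$$
This completes the construction.

Give $K^\N$ the product of the weak topologies, which is compact and metrizable, and let $\widehat{F} = (\widehat{F}_i)_i : \Sigma(\Lambda) \rightarrow K^\N$. Write $\N_N = \{N, N+1, \ldots\}$ and $A_{\gamma,N} = \widehat{F}(\Sigma(\{\gamma\} \times \N_N))$. We claim the following.
\begin{enumerate}[\normalfont(a)]
\item \label{item:remote} If $\supp \nu \subseteq \omega_1 \times \N_N$, then $\Sigma_N \in q(\nu)$.
\item \label{item:defect} If $\supp \nu \subseteq \omega_1 \times \N_i$, then $D_{q(\nu)}(F_i,g_i) \le L_i \sum_{(\alpha,n)} \nu_{(\alpha,n)}/n$.
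\item \label{item:dense} If each $(\alpha,n) \in \supp \nu$ has either $\alpha > \gamma$, or $\alpha = \gamma$ and $n \ge N$, then $\widehat{F}(\nu)$ is in the closure of $A_{\gamma,N}$.
\end{enumerate}
Each claim is proved by induction on the largest element $\lambda = (\alpha,n)$ of $\supp \nu$. Claims \ref{item:remote} and \ref{item:defect} are trivial if $\alpha = 0$, and \ref{item:dense} is trivial if $\alpha = \gamma$. Otherwise write $\nu = \mu + se_\lambda$. As $p_\lambda$ is remote, the set of $\rho$ for which $\mu + s\rho^\alpha$ satisfies the hypothesis of the claim belongs to $p_\lambda$. So \ref{item:remote} and \ref{item:dense} follow from \eqref{eq:q}. For \ref{item:defect}, equation \eqref{eq:q} and the triangle inequality give
$$D_{q(\nu)}(F_i,g_i) \le D_{p_\lambda}(F_{i,\mu},g_i) + \lim_{\rho \rightarrow p_\lambda} D_{q(\mu + s\rho^\alpha)}(F_i,g_i).$$
Now apply \eqref{eq:choice} and the inductive hypothesis, noting that $\sum_m \rho_m/m \rightarrow 0$ along $p_\lambda$.

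Let $W_\gamma$ be the closure in $K^\N$ of $\widehat{F}(\Sigma([\gamma,\omega_1) \times \N))$. These sets are nonempty and decrease with $\gamma$. Since $K^\N$ is second countable, they cannot decrease strictly at every countable ordinal. Fix $\gamma$ with $W_\gamma = W_{\gamma+1}$, and call this set $W$. By \ref{item:dense},
$$W_{\gamma+1} \subseteq \overline{A_{\gamma,N}} \subseteq W_\gamma,$$
so $A_{\gamma,N}$ is a dense subset of $W$ for every $N$.

There is a point $w \in W$ at which every coordinate map is continuous from $W$ to the norm topology of $K$. To see this, fix $i$ and $\epsilon > 0$. Each nonempty open subset of $W$ is covered by countably many closed sets $\{v : \|v_i - c\| \le \epsilon\}$ with $c \in K$. By Baire's theorem, it contains a nonempty open set on which $v_i$ varies by at most $2\epsilon$. The union of all such open sets is therefore dense in $W$. A second application of Baire's theorem, over all $i$ and all rational $\epsilon$, gives $w$.

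Choose $\nu^N \in \Sigma(\{\gamma\} \times \N_N)$ with $\widehat{F}(\nu^N) \rightarrow w$ in $W$. Then $\widehat{F}_i(\nu^N) \rightarrow w_i$ in norm for each $i$. Let $p$ be a cluster point of the sequence $q(\nu^N)$. It is remote by \ref{item:remote}, and $F_i(p) = w_i$. By \ref{item:defect} and the norm continuity of $g_i$,
$$(g_i \circ F_i)(p) = \lim_{N \rightarrow \infty} g_i(\widehat{F}_i(\nu^N)) = g_i(w_i).$$
Thus $D_p(F_i,g_i) = 0$ for every $i$.
\end{proof}

A \emph{child} of the class $(C,\ell,g)$ is a class $(C',\ell/2,g)$ with $C' \subseteq C$ and $\diam C' \le \ell$.

\begin{lemma} \label{lem:halving}
If the collection of all children of classes in $\mathcal{S}$ is solvable, then $\mathcal{S}$ is solvable.
\end{lemma}

\begin{proof}
If $G: \Sigma \rightarrow C$ is $(\ell/2)$-Lipschitz, then $(G,g)$ is a member of a child of $(C,\ell,g)$, since we may take $C'$ to be the closed convex hull of the range of $G$.

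Consider a countable family of members $(F,g)$ of classes in $\mathcal{S}$. For $\mu \in \Sigma$, let $F_\mu(\nu) = F((\mu+\nu)/2)$. The pairs $(F_\mu,g)$ form a countable family of members of children, so they all have defect zero at some remote $p_2$. Let $F^*(\mu) = F_\mu(p_2)$. The pairs $(F^*,g)$ are also members of children, so they all have defect zero at some remote $p_1$. The ultrafilter
$$p = \lim_{\mu \rightarrow p_1} \lim_{\nu \rightarrow p_2} \frac{\mu+\nu}{2}$$
is remote, and $F(p) = F^*(p_1)$. Therefore
\[(g \circ F)(p) = \lim_{\mu \rightarrow p_1} (g \circ F_\mu)(p_2) = \lim_{\mu \rightarrow p_1} g(F^*(\mu)) = g(F(p)). \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
We first show that every collection of classes is solvable. If not, Lemma \ref{lem:limit} gives a finite collection $\mathcal{T}_0$ that is not solvable. By Lemmas \ref{lem:halving} and \ref{lem:limit}, there is a finite collection $\mathcal{T}_1$ of children of classes in $\mathcal{T}_0$ that is not solvable. Continuing in this way, we obtain $\mathcal{T}_2, \mathcal{T}_3, \ldots$.

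By Lemmas \ref{lem:uniform} and \ref{lem:limit}, each $\mathcal{T}_k$ contains a class that is not smooth. A parent of such a class is not smooth either. K\"onig's lemma now gives an infinite sequence of classes $(C_k, 2^{-k}\ell, g)$, none of them smooth, each a child of the one before. The closed sets $C_k$ decrease and their diameters tend to zero, so they have a common point. Since $g$ is a test function, it is asymptotically smooth on $K \cap B$ for some ball $B$ centered at that point. But $C_k \subseteq K \cap B$ for large $k$, a contradiction.

Let $\Phi$ be the map from Lemma \ref{lem:simplex}. By what we have shown, there is a remote $p$ with $D_p(\Phi,g_i) = 0$ for all $i$. Put $x = \Phi(p)$. For each $n$, we can choose $\nu \in \Sigma_n$ so that $x_n = \Phi(\nu)$ satisfies $|g_i(x_n) - g_i(x)| < 1/n$ for all $i \le n$. Lemma \ref{lem:simplex} gives $\|f(x_n) - x_n\| \rightarrow 0$.
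\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The smallest closed convex $f$-invariant set containing a given point of $K$ is separable. We may therefore assume that $K$ is separable. Let $Y$ be its closed linear span.

(Case \ref{item:analytic}). Choose $\psi_1, \psi_2, \ldots \in X^*$ that separate the points of $Y$. The functions $g_i(y) = \psi_i(f(y) - y)$ are bounded on $K$ and have locally uniformly continuous derivatives, so they are test functions. With $x$ and $x_n$ as in Theorem \ref{thm:test}, we get $g_i(x) = \lim_n g_i(x_n) = 0$ for all $i$. Hence $f(x) = x$.

(Case \ref{item:boundary}). Let $\|\cdot\|_0$ be an equivalent norm on $Y$ with boundary $\{\phi_1, \phi_2, \ldots\}$. Following a standard device (see \cite{Fonf81, Hajek95}), define another equivalent norm by
$$|y| = \sup_n \, (1 + 1/n)\, |\phi_n(y)|.$$
If $y \ne 0$, then $|y| > \|y\|_0$, because some $\phi_n$ attains $\|y\|_0$. So there is an $N$ such that $|z| > (1+1/N)\|z\|_0$ for all $z$ in a neighborhood of $y$. On that neighborhood the supremum is a maximum over $n < N$, and $|\cdot|$ is weakly continuous. It follows that
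$$g_{c,\epsilon}(y) = \max\{|y - c|, \epsilon\}$$
is a test function for every $c \in K$ and $\epsilon > 0$. Apply Theorem \ref{thm:test} to these functions, with $\epsilon$ rational and $c$ in a countable dense subset of $K$. Given $\epsilon$, choose $c$ with $|x - c| < \epsilon$. Then $g_{c,\epsilon}(x_n) \rightarrow \epsilon$, so $\limsup_n |x_n - x| \le 2\epsilon$. Thus $x_n \rightarrow x$ in norm, and $f(x) = x$.
\end{proof}

\begin{remark}
Weak compactness cannot be replaced by boundedness, even when both hypotheses hold. The affine isometry $x \mapsto (1, x_1, x_2, \ldots)$ leaves the unit ball of the polyhedral space $c_0$ invariant and has no fixed point.
\end{remark}

\section{Polyhedral spaces and spaces of continuous functions} \label{sec:CK}

Fonf proved that every separable polyhedral Banach space has a countable boundary \cite{Fonf81, Fonf00}. Closed subspaces of polyhedral spaces are polyhedral, and hypothesis \ref{item:boundary} of Theorem \ref{thm:main} does not depend on the choice of equivalent norm. This gives the following.

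\begin{theorem} \label{thm:polyhedral}
Every Banach space isomorphic to a polyhedral space has the weak fixed point property.
\end{theorem}

The same is true of every space isomorphic to an isometric predual of $\ell^1$, since the extreme points of the unit ball of $\ell^1$ form a countable boundary for such a predual. We can also determine exactly which spaces of real continuous functions have the property.

\begin{theorem} \label{thm:CK}
For a compact Hausdorff space $\Omega$, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item \label{item:scattered} $\Omega$ is scattered;
\item \label{item:iso} every Banach space isomorphic to $C(\Omega)$ has the weak fixed point property;
\item \label{item:sup} $C(\Omega)$ has the weak fixed point property.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the classical facts that a compact Hausdorff space is scattered if and only if it does not map continuously onto $[0,1]$, and that every metrizable continuous image of a scattered compact space is countable \cite{PeSe59}.

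Suppose that $\Omega$ is scattered, and let $(u_n)$ be a dense sequence in a separable closed subspace $Y \subseteq C(\Omega)$. The map $t \mapsto (u_n(t))_n$ from $\Omega$ to $\R^\N$ has countable range. So the point evaluations have only countably many different restrictions to $Y$. Together with their negatives, these form a boundary for $Y$. Theorem \ref{thm:main} now gives \ref{item:iso}, which implies \ref{item:sup}.

If $\Omega$ is not scattered, then $C(\Omega)$ contains an isometric copy of $C[0,1]$, and hence of $L^1[0,1]$. So \ref{item:sup} fails by Alspach's example.
\end{proof}

\section{Cones and convex domains} \label{sec:domains}

We consider three kinds of open convex sets $D \subseteq X$, each with its own metric $d$.
\begin{enumerate}[\normalfont(a)]
\item \label{item:whole} $D = X$, and $d$ is the norm metric.
\item \label{item:cone} $D$ is the nonempty interior of a closed normal cone, and $d$ is \emph{Thompson's metric}, $d(x,y) = \inf\{\delta \ge 0 : e^{-\delta} y \le x \le e^{\delta} y\}$.
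\item \label{item:domain} $D$ is a bounded convex domain in a complex Banach space, and $d$ is the \emph{Kobayashi distance}.
\end{enumerate}
Order-preserving subhomogeneous self-maps of $D$ are $d$-nonexpansive in case \ref{item:cone} \cite{LemmensNussbaum}. Holomorphic self-maps of $D$ are $d$-nonexpansive in case \ref{item:domain}.

\begin{theorem} \label{thm:domains}
In each of the three cases, let $f: D \rightarrow D$ be real analytic and $d$-nonexpansive, and suppose that $f$ maps $d$-bounded sets to relatively weakly compact subsets of $X$. Then $f$ has a fixed point if and only if it has a $d$-bounded orbit.
\end{theorem}

\begin{proof}
We first check that (A2) holds on $D$, that the norm closure of a $d$-bounded set lies in $D$, and that $d$ is admissible on each $d$-bounded convex set $K$. This is clear in case \ref{item:whole}.

In case \ref{item:cone}, (A2) is immediate. Fix $u \in D$. The order unit norm $\|\cdot\|_u$ is equivalent to the norm of $X$. A $d$-bounded set lies in a closed order interval $[M^{-1}u, Mu] \subseteq D$, and on this interval
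$$M^{-3}\|x - x'\|_u \le d(x,x') \le M\|x - x'\|_u.$$
For $x, x', y$ in the interval, put $\delta = d(x,x')$ and $z = (1-t)x' + ty$. Then $z \le M^2 y$ and $e^\delta \le M^2$, so
$$(1-t)x + ty \le e^\delta z - (e^\delta - 1)ty \le e^\delta \bigl(1 - (1 - e^{-\delta})\, t M^{-2}\bigr) z \le e^{\delta(1 - tM^{-4})} z.$$
Exchanging $x$ and $x'$ gives (A3) with $\kappa = M^{-4}$.

In case \ref{item:domain} we use the following standard facts; see \cite{KRS01}. Inequality (A2) holds on $D$. A set is $d$-bounded if and only if it has positive distance from $X \setminus D$. We have $\tanh d(x,y) \ge \|x-y\|/\diam D$, and $\tanh d(x,y) \le \|x-y\|/\dist(x, X \setminus D)$ whenever the right side is less than one. Finally, by the estimate of Earle and Hamilton \cite{EaHa70}, a holomorphic map $h: D \rightarrow D$ with $\dist(h(D), X \setminus D) \ge \epsilon$ is a $d$-contraction with constant $(1 + \epsilon/\diam D)^{-1}$.

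Let $r = \dist(K, X \setminus D) > 0$. Subdividing segments in $K$ gives (A1). For $y \in K$, the range of $h(x) = (1-t)x + ty$ has distance at least $tr$ from $X \setminus D$. So (A3) holds with $\kappa = r/(2\diam D)$.

Now suppose that the orbit of $x_0$ has finite $d$-diameter $R$, and let
$$B = \{x \in D : \limsup_{n \rightarrow \infty} d(x, f^n(x_0)) \le R\}.$$
This set contains $x_0$, is $d$-bounded, and is invariant under $f$. It is convex by (A2) and closed in $X$ by the preceding remarks. Let $K$ be the closed convex hull of $f(B)$. Then $K$ is weakly compact by Krein's theorem, and $f(K) \subseteq f(B) \subseteq K$. So $f$ has a fixed point by Theorem \ref{thm:main}. The converse is trivial.
\end{proof}

Holomorphic maps are real analytic, and the compactness assumption is automatic in a reflexive space.

\begin{corollary} \label{cor:holomorphic}
A holomorphic self-map of a bounded convex domain in a reflexive complex Banach space has a fixed point if and only if it has an orbit at positive distance from the boundary.
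\end{corollary}

This criterion is known for the Hilbert ball and for some other domains with special geometry \cite{KRS01}. We do not know of an earlier proof for general domains, even in Hilbert space.

\section{The fixed point set} \label{sec:fix}

Bruck \cite[Theorem 2]{Bruck73} proved that if a nonexpansive self-map $f$ of a weakly compact convex set $K$ has a fixed point in every nonempty closed convex invariant subset, then $\Fix(f)$ is a nonexpansive retract of $K$. The hypotheses of Theorem \ref{thm:main} pass to such subsets, so we obtain the following.

\begin{corollary} \label{cor:retract}
Let $f$ be a norm nonexpansive self-map of a nonempty weakly compact convex set $K \subseteq X$. If $f$ is real analytic on a neighborhood of $K$, or if $X$ is isomorphic to a polyhedral space, then $\Fix(f)$ is a nonempty nonexpansive retract of $K$.
\end{corollary}

For real analytic nonexpansive maps on finite dimensional polyhedral spaces, Lins asked whether a nonempty fixed point set is always a differentiable manifold, and whether the retraction can be chosen differentiable \cite[Questions 4.1 and 4.2]{Lins24}. Both answers are negative.

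\begin{proposition} \label{prop:singular}
Define $f: \R^3 \rightarrow \R^3$ by $f(x,y,z) = (x, y, h(x,y,z))$, where
$$h(x,y,z) = \Bigl(1 - \frac{\sin^2 x + \sin^2 y}{8}\Bigr) \tanh z + \frac{\sin^3 x}{48}.$$
Then $f$ is real analytic and $\infty$-norm nonexpansive, $\Fix(f)$ is not a differentiable submanifold of $\R^3$, and no retraction of $\R^3$ onto $\Fix(f)$ is differentiable at $0$.
\end{proposition}

\begin{proof}
Let $r = (\sin^2 x + \sin^2 y)^{1/2}$ and $w = \tanh z$. Then $h_z = (1 - r^2/8)(1 - w^2)$ and
$$|h_x| + |h_y| \le \frac{\sqrt{2}}{4}\, r|w| + \frac{r^2}{16} \le \frac{w^2}{2} + \frac{r^2}{8}.$$
Since $r^2 \le 2$, we get $|h_x| + |h_y| + |h_z| \le 1 - w^2/4$. So $f$ is nonexpansive.

The fixed point equation is
$$z - \tanh z + \frac{r^2}{8} \tanh z = \frac{\sin^3 x}{48}.$$
The left side is a strictly increasing function of $z$ with range $\R$, so $\Fix(f)$ is the graph of a continuous function $z = \zeta(x,y)$. Both $z - \tanh z$ and $\tanh z$ have the sign of $z$. It follows that $|\tanh \zeta| \le |\sin x|/6$, and hence $|\zeta(x,y)| \le |x|$. Comparing cubic terms shows that, as $t \rightarrow 0$, the quotient $\zeta(tx,ty)/t$ tends to the unique real root $c = c(x,y)$ of
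$$\frac{c^3}{3} + \frac{x^2 + y^2}{8}\, c = \frac{x^3}{48}.$$
We have $c(0,1) = 0$ and $c(1,1) < c(1,0)$. So $(0,1,0)$, $(1,0,c(1,0))$, and $(1,1,c(1,1))$ are linearly independent tangent vectors to the surface $\Fix(f)$ at $0$. The surface therefore has no tangent plane there.

If a retraction $R$ onto $\Fix(f)$ were differentiable at $0$, its derivative would fix these three vectors and so would be the identity. Then $R(0,0,t) = (0,0,t) + o(t)$, which contradicts $|\zeta(x,y)| \le |x|$.
\end{proof}

\section{Open Questions}

The proof of Theorem \ref{thm:test} requires one modulus $\theta$ to work on a whole neighborhood of each point. A $C^1$ function need not have this property, and Proposition \ref{prop:gateaux} shows that G\^ateaux differentiability is too weak.

\begin{question}
Let $f$ be a nonexpansive self-map of a nonempty weakly compact convex set, and suppose that $f$ is continuously Fr\'echet differentiable on a neighborhood of that set. Must $f$ have a fixed point?
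\end{question}

Reflexive spaces, polyhedral spaces, and the spaces $C(\Omega)$ with $\Omega$ scattered are all Asplund spaces. A positive answer to the next question would therefore contain Theorems \ref{thm:polyhedral} and \ref{thm:CK} as well as the theorem of \cite{OpenAI26}.

\begin{question}
Does every Asplund space have the weak fixed point property?
\end{question}

\end{document}
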